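# A short proof of the $(nm)^{2/3}$ bound for unit-capacity planar min-cost flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karczmarz and Sankowski showed that a minimum-cost circulation in a unit-capacity planar multigraph can be found in $\tilde O((nm)^{2/3}\log C)$ time. Their proof uses a refined version of the Fakcharoenphol–Rao shortest-path data structure, and a second structure for blocking flows. We replace both using one observation: once the column minima of a Monge matrix are subtracted, every row first falls and then rises. We also derive the flow analysis from a single flow decomposition. The only non-textbook results we quote are $r$-divisions and the construction of Monge distance tables. The running time improves slightly.

## 1. Introduction

Let $G$ be a planar directed multigraph with $n$ vertices, none isolated, and $m$ edges. Every edge has capacity 1 and an integer cost of absolute value at most $C$, where $C\ge1$. We want a circulation of minimum cost. Arithmetic on $O(\log(mC))$-bit integers takes constant time.

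### Previous results

Gabow and Tarjan [GaT] solved the problem on general graphs in $O(m^{3/2}\log(nC))$ time; see also [GHKT]. For planar multigraphs, Karczmarz and Sankowski [KS] obtained the deterministic bound

$$O\!\left((nm)^{2/3}\,\frac{\log^{5/3}n\,\log^{1/3}m}{\log^{4/3}\log n}\,\log(nC)\right).\tag{1}$$

Karczmarz [K] later extended their framework, keeping separate data structures for shortest paths and for blocking flows.

Interior-point methods are now faster on sparse graphs. They give nearly linear expected time on planar graphs [D+], and almost linear time on all graphs [C+], also deterministically [B+23]. The general algorithms have been simplified [B+24, KMPS], but they still rest on dynamic tree-cut sparsifiers or dynamic distance oracles. The recent combinatorial algorithm of [HJS] takes $n^{2+o(1)}$ time, which does not imply (1). The proof in [KS] is the simplest proof of (1) that I know of.

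### The result

**Theorem.** *A minimum-cost circulation in $G$ can be found deterministically in time*

$$O\big(\big((nm)^{2/3}\log^{5/3}n+m\log m\big)\log(nC)\big).$$

For $m=O(n^2\log^2 n)$ the term $m\log m$ is absorbed, and the bound is smaller than (1) by a factor $\log^{1/3}m/\log^{4/3}\log n$. This covers the whole range of the proof in [KS], which needs its piece size $r$ to be at least 1, and hence $m=O(n^2)$.

Some restriction on $m$ is necessary, because for large $m$ the bound (1) is less than the input size. Nothing is lost beyond the time to sort the input. For $m\ge n^2$, once parallel edges are sorted, textbook convex-cost scaling [AMO, §14.5] takes $O(n^2\log n\log m)$ time, which is within (1).

As in [KS], minimum-cost $s,t$-flow reduces to circulation by one planar maximum-flow computation [BK].

### What is new

We keep the plan of [KS]: scale the costs [GoT], add a small toll to every arc [GaT], and augment along shortest paths in a compressed graph. Each of its four technical components gets a simpler argument.

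| Component | In [KS] | Here |
|---|---|---|
| Shortest paths in the compressed graph | Quoted from [FR, GK]; three layers of online Monge structures, using subrow-minimum queries, SMAWK, Fibonacci heaps and van Emde Boas trees | Proved from Lemma 2, with a binary heap and binary trees |
| Blocking flows | An interval representation of reachability, SMAWK and scanning pointers | Lemma 2 again: test two entries |
| Number of rounds | A cut lemma from [GHKT] and averaging over level sets | One flow decomposition, inequality (3) |
| Total length of augmenting paths | Three estimates on true and rounded costs | Inequality (3) and a telescoping sum |

The main new step is the use of Lemma 2 for both searches. Its special case about zero entries is close to the interval lemma in [KS], which goes back to [IKŁS]. I have not seen it used to implement Dijkstra's algorithm.

### Conventions and quoted facts

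Given arc lengths $\ell$ and vertex *prices* $p$, the *reduced length* of an arc $uv$ is $\ell(uv)+p(u)-p(v)$. The prices are *feasible* if all reduced lengths are nonnegative, in which case Dijkstra's algorithm applies. An arc is *tight* if its reduced length is 0, and a path or cycle is tight if all its arcs are. Finite distance functions $d(s,\cdot)$ and $-d(\cdot,t)$ are feasible prices.

A matrix $M$ is *Monge* if

$$M[i,j]+M[i',j']\le M[i,j']+M[i',j]\qquad\text{for all } i<i',\ j<j'.$$

Adding a constant to a row or a column preserves this property.

We quote two standard facts. Both are also used in [KS], and neither concerns flows.

**Fact A** [KMS]. *There is a constant $r_0\ge2$ with the following property. Given a simple plane triangulation on $n$ vertices and $r_0\le r\le n$, one can cover its edges in $O(n)$ time by $O(n/r)$ connected subgraphs, called pieces. Each piece $P$ has at most $r$ vertices. The set $\partial P$ of vertices it shares with other pieces has size $O(\sqrt r)$ and lies on $O(1)$ faces of $P$.*

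**Fact B** [FR; Kl; MW, §4.4]. *Suppose each edge of such a piece $P$ has a length in each direction, and feasible prices are given. In $O(r\log r)$ time one can write down Monge matrices with $O(\sqrt r\log r)$ rows and columns in total, each row and column labelled by a vertex of $\partial P$, such that no entry is labelled $(u,u)$, and for distinct $u,v\in\partial P$ the least entry labelled $(u,v)$ equals the distance $d_P(u,v)$.*

To match Fact B with its sources, assign each vertex of $\partial P$ to one of the faces. For a single face, the distances from one half of its vertices to the other half form a Monge matrix, and one recurses on the halves [FR]. Each ordered pair of distinct faces needs two matrices [MW]. The entries come from $O(1)$ multiple-source shortest-path computations [Kl]. The faces may be assumed simple and disjoint: inside each, draw a cycle of very long edges through copies of its assigned vertices, and join each copy to its original by an edge of length 0.

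Finally, we saturate negative loops and discard all loops. After deleting isolated vertices and adding a constant number back if necessary, we may assume that $n=O(m)$ and that $n$ exceeds any fixed constant. Fix a plane triangulation of the underlying simple graph.

## 2. The algorithm

The residual graph of a $0/1$ flow has exactly one arc for each edge. Sending a unit along an arc *flips* it: the arc is reversed and its cost is negated. Call a set of arcs *balanced* if its in-degree equals its out-degree at every vertex. Flipping a balanced set turns a circulation into a circulation. A circulation is optimal exactly when its residual graph has no negative cycle.

### Scaling

It suffices to solve the following problem $O(\log(nC))$ times.

> **Refine.** Given a residual graph with integer costs $c\ge-3$, flip a balanced set of arcs, and return integer prices that are feasible for the lengths $c+1$ in the resulting graph.

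To see this, let $c_i$ be the original cost multiplied by $(n+1)/2^i$ and rounded toward zero. For decreasing $i$, we maintain a circulation and integer prices under which all residual arcs have reduced $c_i$-cost at least $-1$. We start with zero flow and zero prices at some $i=O(\log(nC))$ with $c_i=0$.

Since $|c_{i-1}-2c_i|\le1$, doubling the prices makes all reduced $c_{i-1}$-costs at least $-3$. Apply Refine to these reduced costs and add the prices it returns. This restores the invariant.

At $i=0$, every simple residual cycle has original cost at least $-n/(n+1)$. This cost is an integer, so it is nonnegative, and the circulation is optimal.

### Solving Refine

First flip every arc of negative cost. At any time, let $F$ be the set of current arcs that are reversed relative to the input of Refine. Every arc of $F$ has cost at most 3.

The *excess* of a vertex is its out-degree minus its in-degree in $F$. Let $k\le m$ be the sum of the positive excesses. We want to reach $k=0$.

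Form a network $N$ with two extra vertices $s,t$ and three kinds of arcs.

- *Real arcs* are the current residual arcs, with length $\ell=c+1$.
- *End arcs* have length 0. There is one arc $sv$ for each unit of positive excess at $v$, and one arc $vt$ for each unit of negative excess.
- *Dummy arcs* have length $L=4m+1$. They are $sv$ and $vt$ for every original vertex $v$, and both directions of every edge of the triangulation. They only serve to keep distances finite.

Write $d$ for distance in $N$, and put $\Delta=d(s,t)$. While $k>0$, we *augment*: take a shortest $s$–$t$ path, flip its real arcs, and delete its two end arcs. Lemma 1 shows that the path has no dummy arc, so $k$ drops by one. When $k=0$, any feasible integer prices for $N$ solve Refine.

The lengths of a real arc before and after a flip add up to 2. A tight arc therefore has reduced length 2 once it is flipped. Hence:

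$$\text{Flipping tight arcs keeps prices feasible and creates no tight arc.}\tag{2}$$

For a power of two $K\le m$, *stage $K$* consists of the augmentations that start with $K\le k<2K$.

**Lemma 1.**

(a) *At all times, every cycle of $N$ has positive length, and $d(s,v)\ge0$ and $d(v,t)\ge0$ for all $v$.*

(b) *If $k>0$, then $\Delta\le4m/k$, and no shortest $s$–$t$ path has a dummy arc.*

(c) *The augmenting paths of one stage have at most $10m$ arcs in total.*

*Proof.* Initially (a) holds, because all lengths are positive except on end arcs, which have length 0 and lie on no cycle.

Suppose (a) holds. Decompose $F$ into cycles and $k$ paths from positive to negative excess. The cycles have positive length, and each path has length at least $\Delta$. So

$$0\le k\Delta\le \ell(F)\le4m.\tag{3}$$

An $s$–$t$ path through a dummy arc $uv$ has length at least $d(s,u)+L+d(v,t)>4m$. This proves (b).

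A shortest $s$–$t$ path is tight for both $d(s,\cdot)$ and $-d(\cdot,t)$. By (2), both remain feasible after the augmentation. So no distance from $s$ or to $t$ decreases, and no cycle is negative. A cycle of length 0 would be tight, so by (2) it would have existed before. Thus (a) is preserved.

For (c), inequality (3) shows that $c(F)=\ell(F)-|F|\ge -m$ at all times. Also $c(F)\le3m$. Flipping an arc $a$ subtracts $c(a)$ from $c(F)$, whether or not $a\in F$. If an augmenting path has $h$ real arcs, their total cost is $\Delta-h$. Therefore

$$h=\Delta+\text{(the change in }c(F)).$$

Stage $K$ has at most $K$ augmentations, each with $\Delta\le4m/K$. Summing gives at most $4m+4m$ real arcs. There are at most $2m$ end arcs. ∎

We group the augmentations of a stage into *rounds*. A round sets $p=d(s,\cdot)$ and then augments along $p$-tight $s$–$t$ paths until none is left or the stage ends. By (2), $p$ stays feasible, so these paths are shortest.

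Every round augments at least once. When no tight path is left, the integer $\Delta$ has increased. By Lemma 1(b), stage $K$ therefore has at most

$$\phi_K=\min(K,\,5m/K)\tag{4}$$

rounds.

## 3. Searching Monge matrices

Let $M$ be a Monge matrix. Let $\mu_j$ be the minimum of column $j$, and let $\rho_j$ be the first row that attains it. Put $\bar M[i,j]=M[i,j]-\mu_j\ge0$.

For a set $J$ of columns, the *neighbours of row $i$ in $J$* are the last $j\in J$ with $\rho_j\le i$ and the first $j\in J$ with $\rho_j>i$, if they exist.

**Lemma 2.** *The sequence $\rho_j$ is nondecreasing. For every row $i$ and every nonempty set $J$ of columns, $\min_{j\in J}\bar M[i,j]$ is attained at a neighbour of $i$ in $J$.*

*Proof.* Fix $j<j'$. By the Monge property, $\bar M[i,j]-\bar M[i,j']$ is nondecreasing in $i$. It is at most 0 at $i=\rho_j$ and at least 0 at $i=\rho_{j'}$. Hence

$$\bar M[i,j]\le\bar M[i,j']\ \text{ if } i\le\rho_j,\qquad\quad \bar M[i,j]\ge\bar M[i,j']\ \text{ if } i\ge\rho_{j'}.$$

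If $\rho_{j'}<\rho_j$, the first inequality gives $\bar M[\rho_{j'},j]=0$, contrary to the choice of $\rho_j$. So $\rho$ is nondecreasing. The two inequalities say that row $i$ is nonincreasing on the columns with $\rho_j\le i$, and nondecreasing on the remaining columns. ∎

If $J$ is kept in a balanced search tree, one search finds both neighbours.

We also need column minima while rows are being added. The folklore Li Chao tree provides them, and we include the proof.

**Lemma 3.** *Suppose rows $i$ of a Monge matrix $M$ with $b$ columns are inserted one at a time, each with an offset $\alpha_i$. An insertion takes $O(\log 2b)$ time. So does finding, for a given column $j$, the inserted row that minimizes $\alpha_i+M[i,j]$, with ties going to the smaller index.*

*Proof.* Of two rows $i<i'$, row $i$ wins on a prefix of the columns, by the Monge property. Take a fixed balanced search tree on the columns. Each node stores at most one row.

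An inserted row starts at the root. A row that reaches an empty node is stored there. At an occupied node, the row that wins at the node's column stays. The loser can beat it only to the left if the loser has the smaller index, and only to the right otherwise. Send the loser to the child on that side, or discard it if there is no such child.

The best row for column $j$ is then always stored on the path from the root to $j$. ∎

Inserting all rows with offset 0 and querying all columns computes $\mu$ and $\rho$.

A *Monge network* is a family of Monge matrices whose rows and columns are labelled by vertices, with every vertex occurring as a label. An entry labelled $(u,v)$ is an arc $uv$ of that length. The *size* of the network is the total number of rows and columns.

**Lemma 4.** *Given feasible prices, the distances from a vertex in a Monge network of size $S$ can be computed in $O(S\log S)$ time.*

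*Proof.* Work with reduced lengths, evaluated on demand, so that the matrices are nonnegative and still Monge. Compute $\mu$ and $\rho$ for each matrix.

Make every column a node of its own. Writing $u_i$ for the label of row $i$, give $u_i$ an arc of length $\bar M[i,j]$ to each column $j$ of that matrix. Give column $j$ an arc of length $\mu_j$ to its label. All lengths are nonnegative, and distances between vertices are unchanged.

We run Dijkstra's algorithm on this graph, writing $\delta$ for the distances it finds. Arcs out of columns are relaxed as usual. The tentative distance of a column is

$$\lambda(j)=\min\{\delta(u_i)+\bar M[i,j] : u_i\text{ is settled}\},$$

which Lemma 3 can evaluate. The heap key of a column starts at $\infty$ and is updated lazily: to *refresh* $j$ is to set its key to $\lambda(j)$. For each matrix, let $J$ be its set of unsettled columns.

- When a vertex $u$ is settled, insert each row labelled $u$ with offset $\delta(u)$, and refresh that row's neighbours in $J$.
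- When a column is settled, remove it from $J$, and refresh its predecessor and successor in $J$.

When a column is removed, only its predecessor and successor can become new neighbours of a row. Keys never increase. So whenever $u_i$ is settled and $j$ is a neighbour of $i$, the key of $j$ is at most $\delta(u_i)+\bar M[i,j]$.

By Lemma 2, the least key is therefore at most the tentative distance of every unsettled node. No node has a key below its own tentative distance. So a node of least key has least tentative distance, and its key equals that distance. This is exactly what Dijkstra's algorithm requires.

Each row and each column causes $O(1)$ heap and tree operations. ∎

## 4. The planar implementation

**Parallel arcs.** Among parallel arcs, only a shortest one matters at any moment. End arcs are stored as counters. Real arcs are sorted once per call of Refine, just after the initial flips, when all costs are nonnegative.

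For each adjacent pair $u,v$, list the arcs $vu$ by decreasing cost, followed by the arcs $uv$ by increasing cost. This list is sorted by cost in the direction $uv$. The cheapest arcs in the two directions lie next to the dividing point, and flipping one of them just moves that point. So after $O(m\log m)$ preprocessing, shortest parallel arcs are maintained in constant time per flip.

**Lemma 5.** *Let $r_0\le r\le n$. Given feasible integer prices for $N$, one can carry out stage $K$ and return feasible integer prices in time*

$$O\big(\phi_K\,n\log^2n/\sqrt r+mr\log r\big).$$

*Proof.* **The compressed network.** Apply Fact A to the triangulation. Add $s$ and $t$ to every piece, together with the dummy arcs of its vertices and edges. Assign the real arcs between each pair $u,v$ to one piece containing the edge $uv$. Assign the end arcs at each $v$ to one piece containing $v$.

The *terminals* of a piece $P$ are $T_P=\partial P\cup\{s,t\}$. Each piece keeps its own feasible prices $q_P$, initially the given ones.

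The *table* of $P$ consists of the matrices of Fact B, the single row of distances $d_P(s,v)$ for $v\in T_P\setminus\{s\}$, and the single column of distances $d_P(u,t)$ for $u\in\partial P$. Fact B applies because no path passes through $s$ or $t$. A single row or column is trivially Monge. Using $q_P$, Fact B and two Dijkstra searches build the table in $O(r\log r)$ time.

All the tables together form a Monge network $H$ on the terminals, of size $S=O(n\log r/\sqrt r)$. An entry $(u,v)$ in the table of $P$ is at least $d_P(u,v)$. Conversely, a simple path of $N$ between terminals splits at terminals into subpaths inside single pieces, and each subpath is at least as long as some entry with the same ends. So $H$ and $N$ have the same distances between terminals. For feasible prices $p$ on $N$, this has two consequences.

(i) The prices $p$ are feasible on $H$. A terminal has a tight path to $t$ in $H$ exactly when it has one in $N$.

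(ii) A tight entry $(u,v)$ of $P$ *expands* to a nonempty tight path of $N$, namely any shortest $u$–$v$ path in $P$. By Lemma 1(a), $N$ has no tight cycle. So $H$ has none either, and a tight path of $H$ expands to a simple tight path of $N$.

We store $p$ only on the terminals. A round begins by computing the new $p=d(s,\cdot)$ there with Lemma 4, using the previous prices. This takes $O(S\log n)$ time.

**Augmenting.** To *extend* $p$ into a piece $P$ is to replace $q_P$ by

$$q_P(v)=\min_{u\in T_P}\big(p(u)+d_P(u,v)\big).$$

This takes one multi-source Dijkstra search in $P$, using the old $q_P$. The new $q_P$ is feasible on $P$. It equals $p$ on $T_P$, because $p$ is feasible. A $p$-tight path in $P$ between terminals is therefore $q_P$-tight, since its reduced lengths are nonnegative and sum to 0.

Given a tight $s$–$t$ path of $H$, extend $p$ into the pieces it uses, expand the path, and augment. By (2), each $q_P$ stays feasible, so we can then rebuild the tables of these pieces. The cost is $O(r\log r)$ per entry of the path. By Lemma 1(c), the paths of the stage have $O(m)$ entries in total. All augmentations together cost $O(mr\log r)$.

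**Finding tight paths.** Regard the matrices as reduced by $p$, so that the tight entries are the zeros. For each matrix, compute $\mu$ and $\rho$, and let $J$ be the set of columns with $\mu_j=0$. Each terminal keeps a list of the rows it labels. We set these up at the start of a round. When a table is rebuilt, we discard its old rows and columns and set up the new ones.

Now run a depth-first search from $s$. Terminals may be marked *dead*, and the marks last until the end of the round. Let $u$ be the last vertex of the current path.

1. If $u=t$, augment. Restart from $s$ unless the stage is over.
2. Otherwise, if the list of $u$ is empty, mark $u$ dead and retreat one step. If $u=s$, the round ends.
3. Otherwise, take a row $i$ from the list of $u$ and look at its neighbours in $J$.
   - If one has a dead label, delete that column from $J$.
   - Otherwise, if one gives a zero entry in row $i$, advance along that entry.
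   - Otherwise, delete row $i$ from the list.

Two invariants show that the search is correct.

*Every tight entry whose head is not dead lies in a listed row and in a column of $J$.* Indeed, $M=\bar M$ on the columns of $J$. So by Lemma 2, a row is deleted only when it has no zero in $J$.

*No dead terminal has a tight path to $t$.* Step 2 preserves this by the first invariant. Augmentation preserves it by (2) and (i).

So when $s$ dies, no tight $s$–$t$ path is left, as a round requires.

**Time.** Apart from augmentations, each step of the search takes $O(\log r)$ time, and it kills a terminal, deletes a row or column, or advances. The current path is simple by (ii), so each advance is later undone by a retreat or becomes part of an augmenting path.

During the stage, $O(\phi_KS)$ terminals are killed, and $O(\phi_KS+m\sqrt r\log r)$ rows and columns are set up. The searches, including their setup, therefore cost $O(\phi_KS\log r+m\sqrt r\log^2r)$.

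At the end of the stage, extend $p$ into every piece. The resulting prices agree on the terminals, so together they are feasible on $N$. This step and the initial construction cost $O(m+n\log r)$. Adding up all the costs proves the lemma. ∎

### Proof of the theorem

Refine starts with the feasible prices 0 and runs the stages in decreasing order of $K$. For stage $K$, put

$$x=(\phi_K\,n\log n/m)^{2/3},\qquad r=\max(r_0,\lceil x\rceil).$$

Since $\phi_K\le\sqrt{5m}$ and $n=O(m)$, we have $r=O(n^{1/3}\log^{2/3}n)$, so $r\le n$. By Lemma 5, the stage costs

$$O(m+mx\log n)=O\big(m+m^{1/3}n^{2/3}\phi_K^{2/3}\log^{5/3}n\big).$$

There are $O(\log m)$ stages. By (4), the numbers $\phi_K^{2/3}$ form two geometric series that meet near $K=\sqrt m$, so their sum is $O(m^{1/3})$. Including the sorting, one call of Refine takes

$$O\big((nm)^{2/3}\log^{5/3}n+m\log m\big)$$

time, and there are $O(\log(nC))$ calls.

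The prices returned by Refine lie in $[0,L]$, by Lemma 1(a) and the dummy arcs out of $s$. Hence all numbers in the algorithm have $O(\log(mC))$ bits. ∎
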